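\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
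\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\YD}[2]{{}^{#1}_{#1}\mathcal{YD}(#2)}
\newcommand{\lmod}[2]{#1\text{-}\mathrm{mod}(#2)}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\SF}{\mathcal{SF}}

\title{Triangular decomposition of factorisable\\
finite tensor categories with a torus symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Cc$ be a factorisable finite tensor category over an algebraically closed
field of any characteristic, and let the multiplicative group act on $\Cc$ by
braided autoequivalences. We prove:
\begin{enumerate}
\item the action singles out a simple commutative algebra in $\Cc$, and hence a
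factorisable category $\Lc$ of local modules;
\item $\Cc$ is the category of Yetter--Drinfeld modules over a connected graded
Hopf algebra $B$ in $\Lc$;
\item the pair $(\Lc,B)$ is unique, and $B$ is trivial only if the action is;
\item if $\Lc$ is semisimple, the Cartan matrix of $\Cc$ satisfies BGG
reciprocity.
\end{enumerate}
Thus a factorisable category whose group of autoequivalences contains a torus is
a quantum group over a smaller factorisable category. Without a braiding, we show
that every finite tensor category with such an action is Morita equivalent to the
category of modules over a connected graded Hopf algebra in the centre of a
category on which the action is trivial. We illustrate the results for
symplectic fermions.
\end{abstract}

\noindent\textit{Keywords:} finite tensor categories, Yetter--Drinfeld modules,
exact algebras, projective objects, Kazhdan--Lusztig correspondence.

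\tableofcontents

\section{Introduction}

Most of the representation theory of a small quantum group $u_q(\mathfrak g)$ is
derived from its triangular decomposition. In categorical terms, and for suitable
$q$, this decomposition says that $\Rep u_q(\mathfrak g)$ consists of the
Yetter--Drinfeld modules over $u_q(\mathfrak n^-)$, where $u_q(\mathfrak n^-)$ is
seen as a Hopf algebra in a pointed braided fusion category. The construction
works over any base. Recall that a braided finite tensor category is
\emph{factorisable} if its only transparent objects are direct sums of copies of
the tensor unit.

\begin{theorem}[\cite{Be,Ma,Sh,La,LW}]\label{thm:known}
Let $\Lc$ be a factorisable finite tensor category and $B$ a Hopf algebra in
$\Lc$.
\begin{enumerate}
\item The category $\YD{B}{\Lc}$ of Yetter--Drinfeld modules is the centraliser
of $\Lc^{\mathrm{rev}}$ in the Drinfeld centre of $\lmod{B}{\Lc}$. Here
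$Y\in\Lc$ is given the trivial action and the half-braiding $c_{-,Y}^{-1}$.
\item $\YD{B}{\Lc}$ is factorisable, of Frobenius--Perron dimension
$\FPdim(B)^2\,\FPdim(\Lc)$.
\end{enumerate}
\end{theorem}

This is the main source of non-semisimple factorisable categories. By contrast,
few structural results are known for an abstract factorisable category.
Gainutdinov and Runkel \cite{GR} showed that, if it is pivotal and the
characteristic is zero, it contains a simple projective object, just as
$\Rep u_q(\mathfrak g)$ contains the Steinberg module. The logarithmic
Kazhdan--Lusztig correspondence \cite{FGST,ST} predicts much more for certain
categories coming from vertex operator algebras, namely that they are of the form
$\YD{B}{\Lc}$. One would like to know what forces a factorisable category to have
this form.

If $B$ is graded, rescaling its homogeneous components defines an action of the
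multiplicative group $\Gm$ on $\YD{B}{\Lc}$. The purpose of this paper is to
prove the converse: the existence of such a symmetry is all that is needed.

We describe an action of $\Gm$ on $\Cc$ by its category $\hC$ of equivariant
objects and call it a \emph{grading} of $\Cc$ (Definition~\ref{def:grading}). Our
first main result is the following (see Theorem~\ref{thm:main}).

\begin{theorem}\label{thm:intro-main}
Let $\Cc$ be a graded factorisable finite tensor category. Then there are a
trivially graded factorisable finite tensor category $\Lc$ and a Hopf algebra
$B=\one\oplus\bigoplus_{a<0}B_a$ in $\Lc$ such that
\[
 \Cc\;\simeq\;\YD{B}{\Lc}
\]
as graded braided tensor categories. The pair $(\Lc,B)$ is unique, and $B=\one$
if and only if the grading of $\Cc$ is trivial.
\end{theorem}

We call $\Lc$ the \emph{Levi category} of $\Cc$. The group $\Aut(\Cc)$ of braided
autoequivalences is a linear algebraic group, and a non-trivial torus in it gives
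a non-trivial grading. We therefore obtain the following
(Corollary~\ref{cor:iterate}).

\begin{corollary}\label{cor:intro}
Every factorisable finite tensor category is obtained, by finitely many
applications of Theorem~\ref{thm:known} to connected graded Hopf algebras, from a
factorisable category $\Cc_0$ for which the identity component of $\Aut(\Cc_0)$
is unipotent.
\end{corollary}

An abstract graded category comes with no fibre functor and no weight spaces, so
these have to be constructed. The Frobenius--Perron theorem gives each $X\in\hC$
a graded dimension $d_t(X)$, and its order of growth for $t\to\infty$ serves as
the highest weight of $X$. The Levi category is the category of leading terms for
this notion of degree. It is clearly monoidal, but its rigidity is not formal.
For the infinite category $\Rep SL_2$, with $\Gm$ acting through a maximal torus,
the leading terms form the monoid of dominant weights and have no duals. Our
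second main result says that this cannot happen for finite braided categories
(see Theorem~\ref{thm:braided}).

\begin{theorem}\label{thm:intro-braided}
Let $\Cc$ be a graded braided finite tensor category. Then its category $\Lc$ of
leading terms is rigid, and there is a canonical simple commutative algebra $A$
in $\Cc$ such that $\Cc_A\simeq\lmod{B}{\Lc}$ for a connected graded Hopf algebra
$B$ in $\Lc$.
\end{theorem}

Finiteness enters through the theorem of Coulembier, Stroi\'nski and Zorman
\cite{CSZ} that simple algebras are exact, which generalises a theorem of
Skryabin \cite{Sk}. The first half of the argument needs no braiding and gives
our third main result (see Theorem~\ref{thm:morita}). It applies in particular to
all finite-dimensional $\Zb$-graded Hopf algebras.

\begin{theorem}\label{thm:intro-morita}
Every graded finite tensor category is Morita equivalent, compatibly with the
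gradings, to $\lmod{B}{\Mc}$, where $\Mc$ is a trivially graded finite tensor
category and $B=\one\oplus\bigoplus_{a<0}B_a$ is a Hopf algebra in $\Zc(\Mc)$.
\end{theorem}

In Section~\ref{sec:proj} we return to the projective objects studied in
\cite{GR}. When $\Lc$ is semisimple, we factorise the Cartan matrix and describe
the Higman ideal in terms of costandard objects. We also combine
Theorem~\ref{thm:intro-main} with the existence of a simple projective object to
recognise, from the graded fusion rules alone, when $\Lc$ is a pointed fusion
category.

\begin{remark}\label{rem:context}
~\\[-1.5em]
\begin{enumerate}
\item The closest earlier result known to us is due to Creutzig, Lentner and
Rupert \cite{CLR}. They identify a braided category with a category of
Yetter--Drinfeld modules when a commutative algebra $A$ is given and $\Cc_A$ is
known to split over its local modules. The last step of our proof is the same as
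theirs. What is new here is that both the algebra and the splitting are
constructed, for an arbitrary grading. Likewise, the highest weight theories of
\cite{HN,BT,Va} start from a triangular decomposition, whereas we derive one.
Passing to leading terms is an old idea, as in Lusztig's asymptotic ring
\cite{Lu} and Popov's contraction of group actions \cite{Po}.
\item Let $V$ be a simple, self-dual, $\mathbb N$-graded, $C_2$-cofinite vertex
operator algebra. If $\Rep V$ is rigid, it is factorisable \cite{Mc}.
Automorphisms of $V$ act on $\Rep V$, and commutative algebras with trivial twist
correspond to extensions of $V$ \cite{HKL}. For a torus of automorphisms, $A$
thus plays the role of a free field realisation and $B$ that of the algebra of
screening operators \cite{ST}. For the triplet algebras the resulting
correspondence is known \cite{GN,CLR}. Theorem~\ref{thm:intro-main} shows that
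its categorical part depends only on the symmetry. We do not carry out the
translation to vertex algebras here.
\item We make no claim about the terminal categories $\Cc_0$ in
Corollary~\ref{cor:intro}, and we do not prove that $B$ is a Nichols algebra.
\end{enumerate}
\end{remark}

The final Section~\ref{sec:example} treats the symplectic fermion categories.

\medskip\noindent
\textbf{Convention:} The ground field $k$ is algebraically closed. Its
characteristic is arbitrary unless stated otherwise.

\section{Graded finite tensor categories}\label{sec:conventions}

This section collects the results we quote and defines gradings. Our terminology
follows \cite{EO,EGNO}; in particular, tensor functors are exact. For a finite
tensor category $\Cc$ we write
\begin{itemize}
\item $\Irr(\Cc)$ for the isomorphism classes of simple objects, and $P_U$ for
the projective cover of a simple object $U$,
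\item $\Gr(\Cc)$ for the Grothendieck ring and $\Zc(\Cc)$ for the Drinfeld
centre,
\item $\Cc_E$ and ${}_E\Cc_E$ for the right modules and the bimodules over an
algebra $E\in\Cc$,
\item $c$ for the braiding, if there is one, and $\Cc^{\mathrm{rev}}$ for $\Cc$
with the inverse braiding.
\end{itemize}
Projective objects are injective and form a tensor ideal. A tensor functor is
\emph{dominant} if every object of its target is a subquotient of an object in
its image. Dominant tensor functors between finite tensor categories preserve
projective objects \cite[Thm.\,2.5]{EO}.

\begin{lemma}\label{lem:ff}
The essential image of a fully faithful tensor functor between finite tensor
categories is closed under subquotients.
\end{lemma}

\begin{proof}
Replace the target by the tensor subcategory of all subquotients of objects in
the image. The functor is now dominant, so it sends a projective generator to a
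projective generator. Being exact and fully faithful, it is an equivalence.
\end{proof}

An algebra is \emph{simple} if it is non-zero and has no non-zero proper
two-sided ideal.

\begin{theorem}[\cite{CSZ}]\label{thm:csz}
An algebra in a finite tensor category has a greatest nilpotent ideal. If this
ideal is zero, the algebra is exact and is a finite product of simple algebras.
\end{theorem}

For a simple algebra $E$ it follows that $\Cc_E$ is an indecomposable exact
module category, that $-\ot_E-$ is exact in each variable, and that ${}_E\Cc_E$
is a finite tensor category \cite[Sec.\,3]{EO}.

Let $\Cc$ be braided and $A$ a commutative algebra. We make a right $A$-module
$N$ into a bimodule by precomposing the action with $c_{N,A}^{-1}$. The module is
\emph{local} if precomposing with $c_{A,N}$ gives the same left action. A free
module $X\ot A$ has the half-braiding $c_{X,-}$ in $\Cc_A$, and a local module
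$Y$ has the half-braiding $c_{-,Y}^{-1}$. The next theorem extends results of
\cite{DMNO} on fusion categories.

\begin{theorem}[\cite{SY}]\label{thm:sy}
Let $A$ be a simple, hence exact, commutative algebra in a braided finite tensor
category $\Cc$. Then $\Cc_A$ is a finite tensor category, and the local modules
form a braided tensor subcategory $\Cc_A^{\mathrm{loc}}$. If $\Cc$ is
factorisable, so is $\Cc_A^{\mathrm{loc}}$, and the above half-braidings give a
braided equivalence
$\Cc\boxtimes(\Cc_A^{\mathrm{loc}})^{\mathrm{rev}}\simeq\Zc(\Cc_A)$.
\end{theorem}

We will also use that $\Cc$ is factorisable if and only if the Hopf pairing on
the coend $\int^X X^*\ot X$ is non-degenerate \cite{Sh}.

\begin{definition}\label{def:grading}
A \emph{grading} of a finite tensor category $\Cc$ consists of a tensor category
$\hC$, a tensor functor $\hC\to\Cc$, $X\mapsto|X|$, an invertible object
$\xi\in\Zc(\hC)$, and an isomorphism $|\xi|\cong\one$ which turns the
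half-braiding of $\xi$ into the trivial one. We require:
\begin{enumerate}
\item[(G1)] the map
$\bigoplus_{n\in\Zb}\hC(\xi^n\ot X,Y)\to\Cc(|X|,|Y|)$ is bijective for all
$X,Y\in\hC$;
\item[(G2)] $\Cc$ has a projective generator of the form $|G|$.
\end{enumerate}
If $\Cc$ is braided, then $\hC$ and the functor are required to be braided.
\end{definition}

By (G1), the algebra $\Lambda=\End(|G|)$ is $\Zb$-graded. The functor $|-|$ is
then the forgetful functor from finite-dimensional graded $\Lambda$-modules to
$\Lambda$-modules, and $\xi\ot-$ is the shift of degree. Hence $|-|$ preserves
simple objects, projective covers and injective hulls, and $\hC$ has finitely
many simple objects up to shift \cite{GG}.

Multiplying morphisms of degree $n$ by $s^n$ defines tensor autoequivalences
$\gamma_s$ of $\Cc$, for $s\in k^\times$. Each $|X|$ is equivariant for this
action, and the subobjects of $X$ are the invariant subobjects of $|X|$.

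Kernels, cokernels and adjoints of graded data are again graded. Consequently the
categories of modules, local modules and bimodules over an algebra in $\hC$
inherit gradings, and we use this without further comment. We call an algebra
$E\in\hC$ simple if $|E|$ is simple.

\begin{lemma}\label{lem:prime}
Let $E\ne0$ be an algebra in $\hC$ in which the product of any two non-zero
ideals is non-zero. Then $E$ is simple.
\end{lemma}

\begin{proof}
The greatest nilpotent ideal of $|E|$ is invariant under $k^\times$. It is
therefore an ideal of $E$, and so it is zero. By Theorem~\ref{thm:csz}, $|E|$ is
a finite product of simple algebras. The group $k^\times$ permutes the factors.
It is divisible, so it has no non-trivial finite quotient and fixes each factor.
The factors are thus ideals of $E$, and there can be only one.
\end{proof}

The following lemma produces gradings. It is proved in Appendix~\ref{app:aut}.

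\begin{lemma}\label{lem:aut}
For a braided finite tensor category $\Cc$, the group $\Aut(\Cc)$ of isomorphism
classes of braided autoequivalences is a linear algebraic group. If its identity
component is not unipotent, then $\Cc$ has a grading for which some $\gamma_s$ is
not isomorphic to the identity.
\end{lemma}

\section{Degrees and leading terms}\label{sec:degrees}

In this section and the next we fix
\begin{itemize}
\item $\Cc$: a finite tensor category with a grading $\hC$. No braiding is
assumed.
\end{itemize}

\begin{lemma}\label{lem:dt}
For every real $t>0$ there is a unique ring homomorphism $d_t:\Gr(\hC)\to\Rb$
which is positive on non-zero objects and satisfies $d_t(\xi)=t$. We have
$d_t(X^*)=d_t({}^*X)=d_{1/t}(X)$. For $X\neq0$ there are $\deg X\in\Qb$ and
$\ell(X)>0$ such that
\begin{equation}
 d_t(X)\sim\ell(X)\,t^{\deg X}\qquad\text{as }t\to\infty .
\end{equation}
\end{lemma}

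\begin{proof}
The algebra $(\Rb\ot\Gr(\hC))/(\xi-t)$ has a basis of simple objects, one from
each shift orbit. Its structure constants are non-negative, and they are non-zero
exactly when those of $\Gr(\Cc)$ are. The proof of \cite[Prop.\,3.3.6]{EGNO}
therefore applies. It shows that there is a unique positive character, and that
$d_t(X)$ is the largest real eigenvalue of multiplication by $X$. The formula for
duals follows from uniqueness.

The matrix of multiplication by $X$ has entries in $\Zb[t^{\pm1}]$. Hence
$t\mapsto d_t(X)$ is a positive semialgebraic function, and such a function is
asymptotic to a multiple of a rational power of $t$.
\end{proof}

We set $\deg0=-\infty$. The following properties are immediate:
\begin{itemize}
\item $\deg(X\ot Y)=\deg X+\deg Y$ and $\deg\xi=1$;
\item $\deg X$ is the largest degree of a composition factor of $X$;
\item $\deg X^{**}=\deg X$ and $\deg{}^*X=\deg X^*$;
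\item $\deg X+\deg X^*\ge0$ for $X\neq0$, because $\one\subset X\ot X^*$.
\end{itemize}
Replacing $\xi$ by $\xi^{-1}$ gives the \emph{opposite grading}. Its degree
function is $X\mapsto\deg X^*$.

\begin{lemma}\label{lem:dt-modules}
Let $E\in\hC$ be a simple algebra, $M$ a right $E$-module and $N$ a left
$E$-module. Then
\begin{equation}
 d_t(M\ot_EN)\,d_t(E)=d_t(M)\,d_t(N).
\end{equation}
In particular, the dimension function of ${}_E\hC_E$ is $d_t/d_t(E)$. The same
holds for $\hC_E$ if $\Cc$ is braided and $E$ is commutative.
\end{lemma}

\begin{proof}
Both $M\mapsto d_t(M)$ and $M\mapsto d_t(M\ot_EN)$ are additive functions $f$ on
$\hC_E$ with $f(X\ot M)=d_t(X)f(M)$, and the first is positive. As $\Cc_{|E|}$ is
indecomposable and exact, a suitable $X$ acts on $(\Rb\ot\Gr(\hC_E))/(\xi-t)$ by
a strictly positive matrix. By the Frobenius--Perron theorem the two functions
are proportional. Now evaluate at $M=E$.
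\end{proof}

For $a\in\Qb$, the objects of degree $\le a$ and the objects of degree $<a$ form
Serre subcategories $\hC_{\le a}$ and $\hC_{<a}$. The \emph{category of leading
terms} is
\begin{equation}
 \hL=\bigoplus_{a\in\Qb}\hL_a ,\qquad \hL_a=\hC_{\le a}/\hC_{<a}.
\end{equation}
We write $\pi:\hC_{\le a}\to\hL_a$ for the quotient functor. For $X\ne0$ we take
$a=\deg X$ unless another value is implied. Objects of a single $\hL_a$ are
called homogeneous.

The simple objects of $\hL$ are the $\pi U$ for $U\in\hC$ simple. The tensor
product descends to a biexact tensor product $\hL_a\times\hL_b\to\hL_{a+b}$, and
a product of non-zero objects is non-zero. A braiding of $\hC$ descends as well.
At this point we do not know that $\hL$ has duals.

Since $\hC$ has enough injectives, $\pi$ has a right adjoint
$\nabla:\hL_a\to\hC_{\le a}$ with $\pi\nabla\cong\mathrm{Id}$ \cite{Ga}:
\begin{equation}\label{eq:nabla}
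 \hC(X,\nabla Y)\cong\hL(\pi X,Y)\qquad\text{for }X\in\hC_{\le a},\ Y\in\hL_a .
\end{equation}
In particular, $\nabla Y$ has no non-zero subobject of degree $<a$, and the unit
$X\to\nabla\pi X$ has kernel and cokernel of degree $<a$. For $U$ simple,
$\nabla\pi U$ is the largest subobject $X$ of the injective hull of $U$ with
$\deg(X/U)<\deg U$. We call the objects $\nabla Y$ \emph{costandard}. As $\pi$ is
monoidal, $\nabla$ is lax monoidal.

\begin{definition}
An object of $\hC$ is \emph{pure of weight $a$} if all its composition factors
have degree $a$. The grading is \emph{trivial} if every object is a direct sum of
pure objects. It is \emph{polarised} if $\deg P_\one=0$.
\end{definition}

\section{A simple algebra of degree zero}\label{sec:algebra}

The aim of this section is the following formula. For $u_q(\mathfrak g)$ it is
the familiar relation between the lowest weight of a simple module and the
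highest weight of its projective cover.

\begin{proposition}\label{prop:degP}
For every simple object $U\in\hC$ we have $\deg P_U+\deg U^*=\deg P_\one$.
\end{proposition}

The proof uses an auxiliary algebra, which will be needed again later.

For simple objects $Y,Y'\in\hL$ write $Y\preceq Y'$ if $Y'$ is a quotient of
$X\ot Y$ for some $X\in\hL$. This is a preorder, and all shifts of an object are
equivalent. It has finitely many equivalence classes, so we can fix a maximal
$Y$, say $Y\in\hL_a$. Maximality means:
\begin{equation}\label{eq:max}
\parbox{0.85\textwidth}{if $Y'$ is a simple quotient of $X\ot Y$, then there is
an epimorphism $X'\ot Y'\to Y$ with $X'$ homogeneous.}
\end{equation}
Put $M=\nabla Y$, and let $E$ be the largest subobject of $M\ot M^*$ which lies
in $\hC_{\le0}$. Since $\hC_{\le0}$ is closed under tensor products, $E$ is a
subalgebra, and it acts on $M$. We have $\deg E=0$. For $X\in\hC_{\le0}$,
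\begin{equation}\label{eq:E}
 \hC(X,E)\cong\hC(X\ot M,M)\cong\hL(\pi X\ot Y,Y).
\end{equation}
The right-hand side depends only on $\pi X$, so $E\cong\nabla\pi E$.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item Every subalgebra of $E$, including $E$ itself, is simple.
\item For every $X\neq0$ in $\hC$ there are an object $X'$ with
$\deg X'=-\deg X$ and a non-zero morphism $X'\ot X\to E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I,I'\subset E$ be non-zero subobjects. By \eqref{eq:E}, the action maps
$\pi I\ot Y\to Y$ and $\pi I'\ot Y\to Y$ are non-zero. They are epimorphisms
because $Y$ is simple. Hence so is their composite $\pi I\ot\pi I'\ot Y\to Y$,
and the product $I\ot I'\to E$ is non-zero. Part~1 now follows from
Lemma~\ref{lem:prime}.

For part~2, the object $\pi X\ot Y$ is non-zero and so has a simple quotient. By
\eqref{eq:max} there is an epimorphism $X''\ot\pi X\ot Y\to Y$ with $X''$
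homogeneous, necessarily of degree $-\deg X$. Take $X'=\nabla X''$ and apply
\eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degP}]
For $U$ simple put $f(U)=\deg U+\deg P_U^*$. We show that $f$ is constant. The
proposition is this statement for the opposite grading.

Suppose that a simple object $V$ is a composition factor of $X_1\ot U\ot X_2$,
and that
\begin{equation}\label{eq:top-factor}
 \deg V=\deg X_1+\deg U+\deg X_2 .
\end{equation}
Then there is a non-zero morphism $X_1^*\ot P_V\ot{}^*X_2\to U$. Its source is
projective, so it has $P_U$ as a direct summand. Taking duals gives
$\deg P_U^*\le\deg X_1+\deg P_V^*+\deg X_2$. By \eqref{eq:top-factor} this says
that $f(U)\le f(V)$.

Since $V=V\ot\one\ot\one$, we obtain $f(\one)\le f(V)$ for all simple $V$.
Conversely, let $U$ be simple and take a non-zero morphism $X'\ot U\to E$ as in
Lemma~\ref{lem:E}. As $E$ is simple, the induced map
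$E\ot X'\ot U\ot E\to E$ is an epimorphism. Its source has degree zero and has
$\one$ as a composition factor. Hence $f(U)\le f(\one)$.
\end{proof}

\section{Polarised categories and Morita equivalence}\label{sec:polarised}

Polarised categories are the analogues of $\Rep u_q(\mathfrak b)$. We now show
that they have weight spaces.

\begin{proposition}\label{prop:polarised}
Let $\Bc$ be a finite tensor category with a polarised grading. Let
$\hM\subset\hB$ be the full subcategory of direct sums of pure objects.
\begin{enumerate}
\item For $U$ simple, $\deg P_U=\deg U=-\deg U^*$.
\item $\hM$ is a tensor subcategory, and it is a trivial grading of a finite
tensor subcategory $\Mc\subset\Bc$.
\item Every $X\in\hB$ has a unique increasing filtration $(X_{\le a})_{a\in\Qb}$
whose quotients $\gr_aX$ are pure of weight $a$. The functor $\gr:\hB\to\hM$ is a
faithful tensor functor which restricts to the identity on $\hM$.
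\item There is a Hopf algebra $B=\one\oplus\bigoplus_{a<0}B_a$ in $\Zc(\hM)$,
with $B_a$ pure of weight $a$, such that $\hB\simeq\lmod{B}{\hM}$ and
$\Bc\simeq\lmod{|B|}{\Mc}$. Under these equivalences $\gr$ is the forgetful
functor.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Part 1.} By Proposition~\ref{prop:degP},
$\deg U\le\deg P_U=-\deg U^*\le\deg U$.

{\em Part 2.} By part~1, the dual of a pure object of weight $a$ is pure of
weight $-a$. Let $X$ and $X'$ be pure of weights $a$ and $b$. A composition
factor $V$ of $X\ot X'$ satisfies $\deg V\le a+b$ and
$-\deg V=\deg V^*\le-a-b$. So $X\ot X'$ is pure of weight $a+b$. Moreover, $\hM$
is closed under shifts, direct sums and subquotients. It therefore consists of
the graded modules over a graded quotient of $\Lambda$, and we let $\Mc$ be the
category of all modules over this quotient.

{\em Part 3.} Let $X_{\le a}$ be the sum of the images of all morphisms $P_U\to X$
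with $\deg U\le a$. It has degree $\le a$ by part~1, and $X/X_{\le a}$ has no
composition factor of degree $\le a$. These two properties determine $X_{\le a}$.
The filtration is functorial, and counting composition factors shows that
$X\mapsto X_{\le a}$ is exact. Hence $\gr$ is exact and faithful.

The product filtration on $X\ot X'$ has the quotients
$\bigoplus_{a+b=e}\gr_aX\ot\gr_bX'$, which are pure of weight $e$ by part~2. By
uniqueness it is the filtration of $X\ot X'$. This gives the tensor structure
on~$\gr$.

{\em Part 4.} The functor $\gr$ commutes with shifts, so it lifts a tensor
functor $\Bc\to\Mc$, and both functors have left adjoints. They are exact and
faithful, hence monadic, and the associated monads are Hopf monads. The inclusion
of $\hM$ is a monoidal section of $\gr$, so it defines an augmentation of the
monad. By \cite[Thm.\,5.17]{BLV}, an augmented Hopf monad is given by tensoring
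with a Hopf algebra $B$ in the centre. This yields both equivalences.

The free module $B$ represents the functor $X\mapsto\Hom(\one,\gr_0X)$. Its
subobject $B_{\le0}$ contains the generator, so $B=B_{\le0}$. Its quotient
$\gr_0B$ represents $\Hom(\one,-)$ on pure objects of weight zero, so
$\gr_0B=\one$.
\end{proof}

\begin{remark}\label{rem:trivial}
A trivial grading is polarised, since the indecomposable object $P_\one$ is then
pure. In this case every $\gamma_s$ is isomorphic to the identity as a tensor
functor. Indeed, extend $n\mapsto s^n$ to a homomorphism $\Qb\to k^\times$,
$a\mapsto s^a$, and act by $s^a$ on pure objects of weight $a$.
\end{remark}

\begin{theorem}\label{thm:morita}
Let $\Cc$ be a graded finite tensor category and $E$ the algebra of
Section~\ref{sec:algebra}. Then the grading ${}_E\hC_E$ is polarised. Hence $\Cc$
is Morita equivalent, through a graded algebra, to a category of the form
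described in Proposition~\ref{prop:polarised}\,(4).
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:E}\,(2) to a non-zero projective object $X$. This gives a
projective object $P=X'\ot X$ of degree zero and a non-zero morphism $P\to E$.
The induced bimodule map $E\ot P\ot E\to E$ is an epimorphism, as $E$ is simple.
Its source is a projective bimodule, and it has degree zero in ${}_E\hC_E$ by
Lemma~\ref{lem:dt-modules}. So the projective cover of the tensor unit $E$ has
degree zero.
\end{proof}

\section{The Levi category of a braided category}\label{sec:braided}

In this section we fix
\begin{itemize}
\item $\Cc$: a graded braided finite tensor category,
\item $Y$, $M$, $E$: the objects chosen in Section~\ref{sec:algebra},
\item $A:=\nabla\one$.
\end{itemize}
Since $\nabla$ is lax monoidal, $A$ is a subalgebra of $E=\nabla\pi E$. It is
commutative, because by \eqref{eq:nabla} a morphism $A\ot A\to A$ is determined
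by its leading term. It is simple by Lemma~\ref{lem:E}. Unlike $E$, it does not
depend on any choice.

\begin{theorem}\label{thm:braided}
\begin{enumerate}
\item The grading $\hC_A$ is polarised.
\item $\nabla$ is a braided equivalence from $\hL$ to the category of direct sums
of pure $A$-modules, and these modules are local. In particular $\hL$ is rigid,
and it is a trivial grading of a braided finite tensor category $\Lc$.
\item There is a Hopf algebra $B=\one\oplus\bigoplus_{a<0}B_a$ in the braided
category $\hL$ with $\hC_A\simeq\lmod{B}{\hL}$. The equivalence matches the
half-braidings $c_{-,N}^{-1}$ of the objects $N\in\hL$ on the two sides.
\end{enumerate}
\end{theorem}

We will deduce part~1 from Theorem~\ref{thm:morita} by embedding $\hC_A$ into
${}_E\hC_E$. For this we have to compute the centre of $E$. Let $\mu$ be the
product of $E$, and let $\iota:Z\to E$ be the largest subobject with
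\begin{equation}\label{eq:centre}
 \mu\circ(\iota\ot\id_E)=\mu\circ(\id_E\ot\iota)\circ c_{Z,E}.
\end{equation}
It is a commutative subalgebra of $E$, and it is simple by Lemma~\ref{lem:E}.

\begin{lemma}\label{lem:centre}
$Z=A$.
\end{lemma}

\begin{proof}
Since $E=\nabla\pi E$, condition \eqref{eq:centre} can be tested on leading
terms. Hence $\nabla\pi Z\subset E$ satisfies it, and $Z=\nabla\pi Z$. It remains
to show that $\pi Z=\one$.

Write $\rho:\pi Z\ot Y\to Y$ for the action. By \eqref{eq:E}, every morphism
$h:X\ot Y\to Y$ with $X\in\hL_0$ comes from a morphism into $E$. So
\eqref{eq:centre} gives
\begin{equation}\label{eq:commute}
 \rho\circ(\id_{\pi Z}\ot h)=h\circ(\id_X\ot\rho)\circ(c_{\pi Z,X}\ot\id_Y).
\end{equation}
There are two actions of $\pi Z$ on $Y\ot Y$, namely
\begin{equation}
 \rho_1=\rho\ot\id_Y,\qquad
 \rho_2=(\id_Y\ot\rho)\circ(c_{\pi Z,Y}\ot\id_Y).
\end{equation}
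By naturality of the braiding,
$\rho_2\circ(\id\ot c_{Y,Y})=c_{Y,Y}\circ\rho_1$.

\medskip\noindent{\em Claim:} $\rho_1=\rho_2$.

\medskip\noindent{\em Proof of claim:} Let $h:X\ot Y\ot Y\to Y$ be any morphism
with $X\in\hL_{-a}$. Equation \eqref{eq:commute}, with $X\ot Y$ in place of $X$,
reads
\begin{equation}\label{eq:commute2}
 \rho\circ(\id\ot h)=h\circ(\id_X\ot\rho_2)\circ(c_{\pi Z,X}\ot\id_{Y\ot Y}).
\end{equation}
Apply this to $h\circ(\id_X\ot c_{Y,Y}^{-1})$ and precompose with
$\id\ot c_{Y,Y}$. The result is \eqref{eq:commute2} with $\rho_1$ in place of
$\rho_2$. Hence every such $h$ vanishes on $X\ot N$, where $N\subset Y\ot Y$ is
the image of $\rho_1-\rho_2$.

Suppose that $N\ne0$. Lift $N$ to a subobject $N'\subset M\ot M$, choose a
non-zero projective object $P\in\hC$, and put $J=\pi P$. The object $P\ot N'$ is
injective, so it is a direct summand of $P\ot M\ot M$. Thus $J\ot N$ is a
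non-zero direct summand of $J\ot Y\ot Y$. There is therefore a simple quotient
$q:J\ot Y\ot Y\to Y'$ which is non-zero on $J\ot N$. By \eqref{eq:max} there is
an epimorphism $X'\ot Y'\to Y$. Its composite with $\id_{X'}\ot q$ is a morphism
$h:X'\ot J\ot Y\ot Y\to Y$ which does not vanish on $X'\ot J\ot N$. This
contradiction proves the claim.

\medskip
The left $Z$-module $M$ becomes a right $Z$-module via $c_{Z,M}^{-1}$. The image
of $M\ot_ZM$ in $\hL_{2a}$ is the cokernel of $\rho_1-\rho_2$, which by the claim
is $Y\ot Y$. So the kernel of $M\ot M\to M\ot_ZM$ has degree $<2a$, and
$\ell(M\ot_ZM)=\ell(M)^2$. Lemma~\ref{lem:dt-modules} now gives $\ell(Z)=1$. As
$\deg Z=0$ and $\one\subset Z$, the quotient $Z/\one$ has negative degree. Thus
$\pi Z=\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braided}]
Since $\deg A=\deg E=0$, Lemma~\ref{lem:dt-modules} shows that degrees in $\hC_A$
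and in ${}_E\hC_E$ agree with degrees in $\hC$.

\smallskip\noindent{\em Part 1.} For $N\in\hC_A$ let $\beta(N)=N\ot_AE$, with the
left $E$-action defined by $c_{N,E}^{-1}$ and the product of $E$. This is well
defined by \eqref{eq:centre}, and $\beta:\hC_A\to{}_E\hC_E$ is a tensor functor.

A right $E$-module map $\beta(N)\to E$ is the same as an $A$-module map $N\to E$.
It is left $E$-linear if and only if the latter factors through $Z$. By
Lemma~\ref{lem:centre} we get
\begin{equation}
 \Hom(\beta(N),E)\cong\Hom_A(N,A).
\end{equation}
Both categories are rigid, so $\beta$ is fully faithful. The same argument
applies to the underlying finite categories, where Lemma~\ref{lem:ff} shows that
the image of $\beta$ is closed under subquotients. Therefore $\beta$ sends the
projective cover of $A$ to an object whose only simple quotient is $E$, with
multiplicity one. This object is a quotient of the projective cover of $E$, which
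has degree zero by Theorem~\ref{thm:morita}.

\smallskip\noindent{\em Part 2.} Let $N\in\hL_b$. Then $\nabla N$ is an
$A$-module. It is local, because the two left actions have the same leading term.
It has degree $\le b$ and no non-zero subobject of degree $<b$, so it is pure of
weight $b$ by Proposition~\ref{prop:polarised}\,(3). Morphisms between such
objects are automatically $A$-linear, again by \eqref{eq:nabla}.

Conversely, let $N'$ be a pure $A$-module of weight $b$. The unit
$N'\to\nabla\pi N'$ is $A$-linear. Its kernel and cokernel have degree $<b$ and
are subquotients of pure modules of weight $b$, so they vanish. Thus $\pi$ and
$\nabla$ are inverse equivalences between the pure $A$-modules of weight $b$ and
$\hL_b$. They are braided monoidal because $\pi A=\one$ gives
$\pi(N'\ot_AN'')=\pi N'\ot\pi N''$. The remaining assertions follow from
Proposition~\ref{prop:polarised}\,(2).

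\smallskip\noindent{\em Part 3.} Proposition~\ref{prop:polarised}\,(4) gives a
Hopf algebra $B$ in $\Zc(\hL)$. Let $\sigma$ be its half-braiding. For $N\in\hL$,
the isomorphism $c_{X,N}:X\ot_AN\to N\ot_AX$ is natural in $X\in\hC_A$. It
therefore respects the filtration of $X$, and $\gr$ sends it to the braiding
$c_{\gr X,N}$ of $\hL$. In particular, the latter is $B$-linear. Taking for $X$
the free module $B$ and evaluating on its unit gives $\sigma_N=c_{B,N}$. So $B$
is a Hopf algebra in the braided category $\hL$, and the half-braidings of $N$
match.
\end{proof}

\section{Triangular decomposition}\label{sec:main}

We keep the notation of Section~\ref{sec:braided}, and from now on we also write
$A$ and $B$ for $|A|$ and $|B|$.

\begin{theorem}\label{thm:main}
Let $\Cc$ be a graded factorisable finite tensor category.
\begin{enumerate}
\item $\Lc=\Cc_A^{\mathrm{loc}}$. This category is factorisable, and
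$\Cc\boxtimes\Lc^{\mathrm{rev}}\simeq\Zc(\Cc_A)$.
\item There are braided equivalences $\Cc\simeq\YD{B}{\Lc}$ and
$\hC\simeq\YD{B}{\hL}$. The object of $\hL$ underlying $X\in\hC$ is
$\gr(X\ot A)$.
\item If also $\hC\simeq\YD{B'}{\hL'}$, where $\hL'$ is a trivial grading and
$B'=\one\oplus\bigoplus_{a<0}B'_a$, then $(\hL',B')$ is equivalent to $(\hL,B)$.
\item $B=\one$ if and only if the grading of $\Cc$ is trivial.
\end{enumerate}
\end{theorem}

One more lemma is needed.

\begin{lemma}\label{lem:pol-fact}
A polarised grading of a factorisable finite tensor category is trivial.
\end{lemma}

\begin{proof}
The coend $\int^XX^*\ot X$ is equal to $|G|^*\ot_\Lambda|G|$, which is the
cokernel of a homogeneous map. It therefore lifts to a graded object $F$. The
functor $G^*\ot_\Lambda-$ is exact, and it sends the multiplicity space
$\Hom(P_U,G)$ of $U$ in $G$ to $P_U^*$. Filtering the second factor $G$ by its
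radical series thus gives
\begin{equation}
 [F]=\sum_U\,[P_U^*]\,[U],
\end{equation}
where $U$ runs over the simple objects up to shift. By
Proposition~\ref{prop:degP} for the grading and its opposite,
$\deg F^*=\deg P_\one$ and $\deg F=\deg P_\one^*$.

The Hopf pairing is built from the braiding and the duality morphisms, so it is a
morphism of graded objects. It is non-degenerate, hence $F\cong F^*$ and
$\deg P_\one^*=\deg P_\one=0$. So the opposite grading is polarised as well.

By Proposition~\ref{prop:polarised}\,(1), a composition factor $V$ of $P_U$ now
satisfies both $\deg V\le\deg U$ and $-\deg V\le-\deg U$. Thus every $P_U$ is
pure. Every object is a quotient of a direct sum of such objects, and so is
itself a direct sum of pure objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]~

\smallskip\noindent{\em Part 1.} By Theorem~\ref{thm:sy}, $\Cc_A^{\mathrm{loc}}$
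is factorisable. Its grading is polarised, since the projective cover of its unit
is a quotient of the one in $\hC_A$. By Lemma~\ref{lem:pol-fact}, every graded
local module is a direct sum of pure modules. Together with
Theorem~\ref{thm:braided}\,(2) this gives $\Cc_A^{\mathrm{loc}}=\Lc$. The
equivalence is that of Theorem~\ref{thm:sy}.

\smallskip\noindent{\em Part 2.} Since $\Lc$ is factorisable, part~1 identifies
$\Cc$ with the centraliser of $\Lc^{\mathrm{rev}}$ in $\Zc(\Cc_A)$. By
Theorems~\ref{thm:braided}\,(3) and~\ref{thm:known}\,(1), this centraliser is
$\YD{B}{\Lc}$.

The equivalence sends $X$ to the $B$-module $\gr(X\ot A)$, with the coaction
obtained by evaluating the half-braiding $c_{X,-}$ on the free module $B$. For
$X\in\hC$ this coaction is a morphism in $\hL$. We thus get a functor
$\hC\to\YD{B}{\hL}$ which lifts the equivalence. By (G1) and (G2) it is an
equivalence as well.

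\smallskip\noindent{\em Part 3.} By uniqueness of $d_t$, the degree of
$X\in\YD{B'}{\hL'}$ is the largest weight occurring in $X$. The forgetful functor
to $\lmod{B'}{\hL'}$ has the right adjoint $N\mapsto B'\ot N$, the cofree
comodule. Let $A'$ be its value on $\one$. Then $\one\subset A'$, and $A'/\one$
has negative degree. If $\deg X\le0$ and $X_0$ is the weight zero part of $X$,
then
\begin{equation}
 \hC(X,A')\cong\Hom_{B'}(X,\one)\cong\hL'(X_0,\one),
\end{equation}
because the augmentation ideal of $B'$ lowers weights. So $A'$ has no non-zero
subobject of negative degree, and the unit $A'\to\nabla\pi A'=A$ is a
monomorphism of algebras. Taking $X=A$ gives a morphism $A\to A'$ which is
non-zero on the socle $\one$ of $A$, and hence is a monomorphism. Thus
$A'\cong A$.

The right adjoint is exact and faithful, so $\lmod{B'}{\hL'}\simeq\hC_A$ by
\cite[Prop.\,6.1]{BN}. On the left-hand side, the direct sums of pure objects are
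the trivial modules, and $\gr$ is the forgetful functor. Hence $(\hL',B')$ is
equivalent to $(\hL,B)$.

\smallskip\noindent{\em Part 4.} If $B=\one$, then $\hC\simeq\hL$ is a trivial
grading. If the grading is trivial, apply part~3 to the pair $(\hC,\one)$.
\end{proof}

\begin{corollary}\label{cor:iterate}
Let $\Cc$ be a factorisable finite tensor category. There are factorisable
categories $\Cc_0,\dots,\Cc_r\simeq\Cc$ and non-trivial connected graded Hopf
algebras $B_i\in\Cc_{i-1}$ such that $\Cc_i\simeq\YD{B_i}{\Cc_{i-1}}$ and the
identity component of $\Aut(\Cc_0)$ is unipotent.
\end{corollary}

\begin{proof}
If the identity component of $\Aut(\Cc)$ is not unipotent, then $\Cc$ has a
non-trivial grading by Lemma~\ref{lem:aut} and Remark~\ref{rem:trivial}. So
$\Cc\simeq\YD{B}{\Lc}$ with $\FPdim(B)\ge2$. By Theorem~\ref{thm:known}\,(2),
$\FPdim(\Lc)\le\frac14\FPdim(\Cc)$. Repeating the argument for $\Lc$ therefore
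stops after finitely many steps.
\end{proof}

\section{Projective objects and the Higman ideal}\label{sec:proj}

In this section $\Cc$ is a graded factorisable finite tensor category, and
$A$, $B$, $\Lc$ are as in Theorem~\ref{thm:main}. We first give a criterion for
$\Lc$ to be semisimple. Its numerical hypothesis involves only the based ring
$\Gr(\hC)$.

\begin{proposition}\label{prop:pointed}
Suppose that $\mathrm{char}(k)=0$, that $\Cc$ is pivotal, and that $\ell(U)=1$
for all simple $U\in\hC$. Then $\Lc$ is a pointed fusion category.
\end{proposition}

\begin{proof}
The map $\pi X\mapsto\ell(X)$ defines a positive character of $\Gr(\hL)$ which
sends $\xi$ to $1$. It is therefore the Frobenius--Perron dimension of $\Lc$, and
all simple objects of $\Lc$ are invertible.

A pivotal structure on a braided tensor category is the same as a twist. The
twists of $\Cc$ form a torsor over the finite group of monoidal automorphisms of
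the identity functor. The divisible group $k^\times$ thus fixes each of them, so
each has degree zero and descends to the leading terms. Hence $\Lc$ is pivotal.

By \cite[Thm.\,3.4]{GR}, $\Lc$ has a simple projective object. This object is
invertible, so $\one$ is projective and $\Lc$ is semisimple.
\end{proof}

In this situation $B$ is a finite-dimensional Hopf algebra of diagonal type,
which is the setting of the classification results in \cite{He,An}.

For $\lambda\in\Irr(\Lc)$ and $U\in\Irr(\Cc)$, let $D_{\lambda U}$ be the
multiplicity of $U$ in $|\nabla\lambda|$, for any graded lift of $\lambda$. When
$\Cc$ is pivotal, \cite{GR} attaches to each $X\in\Cc$ a natural endomorphism
$\phi_X$ of the identity functor, obtained from its internal character. The map
$[X]\mapsto\phi_X$ is injective on $k\ot\Gr(\Cc)$. In characteristic zero, the
$\phi_P$ with $P$ projective span the Higman ideal $\mathrm{Hig}(\Cc)$
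\cite[Prop.\,7.1]{GR}.

\begin{proposition}\label{prop:bgg}
Suppose that $\Lc$ is semisimple.
\begin{enumerate}
\item $[P_U]=\sum_\lambda D_{\lambda U}\,[\,|\nabla\lambda|\,]$ in $\Gr(\Cc)$. In
particular, the Cartan matrix of $\Cc$ is $D^{T}D$.
\item If $\mathrm{char}(k)=0$ and $\Cc$ is pivotal, then $\mathrm{Hig}(\Cc)$ is
spanned by the $\phi_{|\nabla\lambda|}$, and its dimension is the rank of $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\ch:\Gr(\hC)\to\Gr(\hL)$ by $\ch[X]=[\gr(X\ot A)]$. For $U$ simple,
$\ch[U]$ is $[\pi U]$ plus terms of lower degree, so $\ch$ is injective. The
right adjoint of $-\ot A$ sends $\lambda\in\hL$ to $\nabla\lambda$. In terms of
Yetter--Drinfeld modules this is the cofree comodule, so
$\ch[\nabla\lambda]=[B]\,[\lambda]$.

The $A$-module $P_U\ot A$ is projective. Since $\Lc$ is semisimple and $B$ is
connected, the indecomposable projective $B$-modules are the free modules
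$B\ot\lambda$ with $\lambda\in\hL$ simple. The multiplicity of $B\ot\lambda$ in
$P_U\ot A$ is
\begin{equation}
 \dim\Hom_A(P_U\ot A,\nabla\lambda)=\dim\hC(P_U,\nabla\lambda)
 =[\nabla\lambda:U].
\end{equation}
By injectivity of $\ch$ we get
$[P_U]=\sum_\lambda[\nabla\lambda:U]\,[\nabla\lambda]$ in $\Gr(\hC)$. Forgetting
the grading gives part~1. Part~2 follows because $D^TD$ and $D$ have the same row
space over $\Qb$.
\end{proof}

\section{Example: symplectic fermions}\label{sec:example}

Let $k=\mathbb C$ and let $\h$ be a symplectic vector space of dimension $2N>0$.
We use the factorisable ribbon category $\SF=\SF(\h,\beta)$ of \cite{DR}, in the
notation of \cite[Sec.\,9]{GR}. It is the direct sum of the category of
$\Lambda(\h)$-modules in super-vector spaces and a copy of super-vector spaces.
Its simple objects are $\one$, $\Pi\one$, $T$ and $\Pi T$. The last two are
projective, and the tensor square of $T$ is $\Lambda(\h)$.

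Choose complementary Lagrangian subspaces $\h_+$ and $\h_-$, and give $\h_\pm$
degree $\pm1$. The structure morphisms of $\SF$ are built from the Hopf algebra
$\Lambda(\h)$, its cointegral and the symplectic form. All of these are
homogeneous of degree zero, so we obtain a grading. From
$d_t(T)^2=(1+t)^N(1+t^{-1})^N$ we find
\begin{equation}
 d_t(\one)=d_t(\Pi\one)=1,\qquad
 d_t(T)=d_t(\Pi T)=\big(t^{1/2}+t^{-1/2}\big)^N .
\end{equation}
All leading coefficients are $1$. By Proposition~\ref{prop:pointed}, $\Lc$ is a
pointed fusion category with four simple objects.

The injective hull of $\one$ is $\Lambda(\h)$, and its socle is the top exterior
power. Hence $A=\omega_-\Lambda(\h_+)$, where $\omega_-$ spans $\Lambda^N(\h_-)$.
In degree $-j$, the algebra $A$ has $\binom Nj$ composition factors, each
isomorphic to $\Pi^j\one$.

Since $[B]=\ch[A]$, we have $\FPdim(B)=2^N$, and $B_{-1}$ consists of $N$ copies
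of the odd line. This component is primitive, and its braiding is minus the flip.
The subalgebra it generates surjects onto the exterior algebra, which already has
dimension $2^N$. Therefore
\begin{equation}
 \SF(\h,\beta)\;\simeq\;\YD{B}{\Lc},\qquad B=\Lambda(B_{-1}).
\end{equation}
This gives the triangular form of $\SF(\h,\beta)$ without any computation with
the associator. A quasi-Hopf algebra describing the category was constructed
explicitly in \cite{FGR}.

The costandard objects are $A$, $\Pi A$, $T$ and $\Pi T$. In the order
$\one,\Pi\one,T,\Pi T$ we get
\begin{equation}
 D=\begin{pmatrix}
 2^{N-1}&2^{N-1}&0&0\\ 2^{N-1}&2^{N-1}&0&0\\ 0&0&1&0\\ 0&0&0&1
 \end{pmatrix},\qquad
 D^TD=\begin{pmatrix}
 2^{2N-1}&2^{2N-1}&0&0\\ 2^{2N-1}&2^{2N-1}&0&0\\ 0&0&1&0\\ 0&0&0&1
 \end{pmatrix}.
\end{equation}
This agrees with the Cartan matrix and the three-dimensional Higman ideal found
in \cite[Sec.\,9]{GR}.

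\appendix

\section{Proof of Lemma~\ref{lem:aut}}\label{app:aut}

Let $G=\bigoplus_{U\in\Irr(\Cc)}P_U$, $\Lambda=\End(G)$ and $T=\Cc(G,G\ot G)$. We
identify $\Cc$ with right $\Lambda$-modules. Then $T$ is a
$(\Lambda\ot_k\Lambda,\Lambda)$-bimodule, and the tensor product is
\begin{equation}
 X\ot Y=(X\ot_kY)\ot_{\Lambda\ot_k\Lambda}T .
\end{equation}
The associator and the braiding are isomorphisms between finite-dimensional
bimodules built from $T$.

Let $\Gamma\subset\Aut(\Lambda)\times GL(T)$ be the closed subgroup of pairs which
are compatible with the bimodule structure, the associator and the braiding.
Every autoequivalence of $\Cc$ preserves the isomorphism class of $G$. Hence
every braided autoequivalence is isomorphic to one given by an element of
$\Gamma$. Two elements give isomorphic tensor functors if and only if they differ
by an element in the image of the natural homomorphism
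$\Lambda^\times\to\Gamma$. This image is closed and normal, so the quotient
$\Aut(\Cc)$ is a linear algebraic group.

Suppose that its identity component is not unipotent. Then it contains a
non-trivial torus, and so there is a homomorphism $\Gm\to\Gamma$ with non-trivial
image in $\Aut(\Cc)$. This homomorphism makes $\Lambda$ a graded algebra and $T$
a graded bimodule, in such a way that the associator and the braiding have degree
zero. Let $\hC$ be the category of finite-dimensional graded $\Lambda$-modules,
with the induced tensor product.

The simple module $\one$ has a grading which is unique up to shift \cite{GG}. We
fix the shift so that $\one\ot\one\cong\one$ has degree zero. The unit
constraints are determined by this isomorphism and the associator, so they have
degree zero too. The dual of a graded object is an internal Hom into $\one$, and
so it is graded, as are its evaluation and coevaluation.

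Thus $\hC$ is a braided tensor category. Taking for $\xi$ the shift of $\one$
gives a grading of $\Cc$. The autoequivalences $\gamma_s$ are the values of the
chosen homomorphism, so not all of them are isomorphic to the identity. \qed

\begin{thebibliography}{DMNO}
\small

\bibitem[An]{An} I.~Angiono, \emph{On Nichols algebras of diagonal type},
J.~Reine Angew.\ Math.\ 683 (2013).

\bibitem[Be]{Be} Yu.~Bespalov, \emph{Crossed modules and quantum groups in
braided categories}, Appl.\ Categ.\ Structures 5 (1997).

\bibitem[BLV]{BLV} A.~Brugui\`eres, S.~Lack, A.~Virelizier, \emph{Hopf monads on
monoidal categories}, Adv.\ Math.\ 227 (2011).

\bibitem[BN]{BN} A.~Brugui\`eres, S.~Natale, \emph{Exact sequences of tensor
categories}, Int.\ Math.\ Res.\ Not.\ (2011).

\bibitem[BT]{BT} G.~Bellamy, U.~Thiel, \emph{Highest weight theory for
finite-dimensional graded algebras with triangular decomposition}, Adv.\ Math.\
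330 (2018).

\bibitem[CLR]{CLR} T.~Creutzig, S.~Lentner, M.~Rupert, \emph{An algebraic theory
for logarithmic Kazhdan--Lusztig correspondences}, arXiv:2306.11492.

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski, T.~Zorman, \emph{Simple
algebras and exact module categories}, arXiv:2501.06629.

\bibitem[DMNO]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych, V.~Ostrik, \emph{The
Witt group of non-degenerate braided fusion categories}, J.~Reine Angew.\ Math.\
677 (2013).

\bibitem[DR]{DR} A.~Davydov, I.~Runkel, \emph{$\Zb/2\Zb$-extensions of Hopf
algebra module categories by their base categories}, Adv.\ Math.\ 247 (2013).

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor
categories}, Math.\ Surveys Monogr.\ 205, AMS, 2015.

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik, \emph{Finite tensor categories}, Mosc.\
Math.~J.\ 4 (2004).

\bibitem[FGR]{FGR} V.~Farsad, A.\,M.~Gainutdinov, I.~Runkel, \emph{The symplectic
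fermion ribbon quasi-Hopf algebra and the $SL(2,\Zb)$-action on its centre},
Adv.\ Math.\ 400 (2022).

\bibitem[FGST]{FGST} B.\,L.~Feigin, A.\,M.~Gainutdinov, A.\,M.~Semikhatov,
I.\,Yu.~Tipunin, \emph{Kazhdan--Lusztig correspondence for the representation
category of the triplet $W$-algebra in logarithmic CFT}, Theor.\ Math.\ Phys.\
148 (2006).

\bibitem[Ga]{Ga} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull.\ Soc.\
Math.\ France 90 (1962).

\bibitem[GG]{GG} R.~Gordon, E.\,L.~Green, \emph{Graded Artin algebras},
J.~Algebra 76 (1982).

\bibitem[GN]{GN} T.~Gannon, C.~Negron, \emph{Quantum $SL(2)$ and logarithmic
vertex operator algebras at $(p,1)$-central charge}, arXiv:2104.12821.

\bibitem[GR]{GR} A.\,M.~Gainutdinov, I.~Runkel, \emph{Projective objects and the
modified trace in factorisable finite tensor categories}, Compos.\ Math.\ 156
(2020), arXiv:1703.00150.

\bibitem[He]{He} I.~Heckenberger, \emph{Classification of arithmetic root
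systems}, Adv.\ Math.\ 220 (2009).

\bibitem[HKL]{HKL} Y.-Z.~Huang, A.~Kirillov, J.~Lepowsky, \emph{Braided tensor
categories and extensions of vertex operator algebras}, Comm.\ Math.\ Phys.\ 337
(2015).

\bibitem[HN]{HN} R.\,R.~Holmes, D.\,K.~Nakano, \emph{Brauer-type reciprocity for
a class of graded associative algebras}, J.~Algebra 144 (1991).

\bibitem[La]{La} R.~Laugwitz, \emph{The relative monoidal center and tensor
products of monoidal categories}, Commun.\ Contemp.\ Math.\ 22 (2020).

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Cells in affine Weyl groups, II}, J.~Algebra
109 (1987).

\bibitem[LW]{LW} R.~Laugwitz, C.~Walton, \emph{Constructing non-semisimple
modular categories with relative monoidal centers}, Int.\ Math.\ Res.\ Not.\
(2022).

\bibitem[Ma]{Ma} S.~Majid, \emph{Double-bosonization of braided groups and the
construction of $U_q(\mathfrak g)$}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ 125
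(1999).

\bibitem[Mc]{Mc} R.~McRae, \emph{On rationality for $C_2$-cofinite vertex
operator algebras}, arXiv:2108.01898.

\bibitem[Po]{Po} V.\,L.~Popov, \emph{Contraction of the actions of reductive
algebraic groups}, Math.\ USSR-Sb.\ 58 (1987).

\bibitem[Sh]{Sh} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite
tensor categories}, Adv.\ Math.\ 355 (2019).

\bibitem[Sk]{Sk} S.~Skryabin, \emph{Projectivity and freeness over comodule
algebras}, Trans.\ Amer.\ Math.\ Soc.\ 359 (2007).

\bibitem[ST]{ST} A.\,M.~Semikhatov, I.\,Yu.~Tipunin, \emph{The Nichols algebra of
screenings}, Commun.\ Contemp.\ Math.\ 14 (2012).

\bibitem[SY]{SY} K.~Shimizu, H.~Yadav, \emph{Commutative exact algebras and
modular tensor categories}, arXiv:2408.04314.

\bibitem[Va]{Va} C.~Vay, \emph{On Hopf algebras with triangular decomposition},
Contemp.\ Math.\ 728 (2019).

\end{thebibliography}

\end{document}
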